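\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat{p}}
\newcommand{\dH}{\mathbf{d}_{\mathrm{Ham}}}
\newcommand{\dW}{\mathbf{d}_{\mathrm{Was}}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the $n^{3/2}$ law for the Wasserstein distance\\
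between ERGMs and Erd\H{o}s--R\'enyi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winstein showed that a non-critical metastable well of a ferromagnetic exponential
random graph model (ERGM) lies at Hamming--Wasserstein distance $\Theta(n^{3/2})$ from
the corresponding Erd\H{o}s--R\'enyi model. The existing arguments rest on metastable
mixing of the Glauber dynamics, and on concentration inequalities, an approximate FKG
inequality and central limit theorems derived from it.

We give a short proof of the full theorem, including low temperature and phase
coexistence, which uses none of these tools. The only fact about ERGMs that we quote is
the theorem of Chatterjee and Diaconis by which the wells are defined. The upper bound
comes from revealing the edges one at a time beneath a slightly denser
Erd\H{o}s--R\'enyi graph. The lower bound comes from one identity which holds under the
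ERGM and fails for independent edges. It also applies to critical wells.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{exponential random graph model} (ERGM) is the law of a random simple graph
$\tilde X$ on the vertex set $[n]$ with
\begin{equation}\label{eq:gibbs}
  \P[\tilde X=x]\propto \exp\bigl(n^2\sH(x)\bigr),
\end{equation}
where the \emph{Hamiltonian} $\sH$ is a linear combination of subgraph densities. When
the nonlinear terms have positive coefficients, almost all of the mass lies in finitely
many \emph{wells} $\cM(n,p)$, and a sample from $\cM(n,p)$ has the same graph limit as a
sample from the Erd\H{o}s--R\'enyi model $\cG(n,p)$ \cite{CD13}. How many edges must be
changed to turn one sample into the other? The main theorem of \cite{Win26} says that
the answer is of order $n^{3/2}$. Here we prove this by an argument in which every
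variance estimate is made under a product measure.

\subsection{Problem setup and related works}

We write $x(e)\in\{0,1\}$ for the indicator that the graph $x$ contains the edge
$e=uv\in\binom{[n]}2$, and set $x(vv)=0$. Fix simple graphs $G_0,\dots,G_K$ without
isolated vertices, where $G_0$ is a single edge and $G_j$ has $\sv_j$ vertices and
$\se_j\ge1$ edges. Fix also $\beta_0\in\mathbb R$ and $\beta_1,\dots,\beta_K>0$. The
Hamiltonian is the following combination of homomorphism densities:
\begin{equation}\label{eq:H}
  \sH(x)=\sum_{j=0}^K\beta_j\,n^{-\sv_j}
  \sum_{\sigma:V(G_j)\to[n]}\ \prod_{ik\in E(G_j)}x(\sigma_i\sigma_k).
\end{equation}
(Isolated vertices would not affect these densities.)

\subsubsection{Metastable wells}

For $q\in[0,1]$, put
\[
  \sH(q)=\sum_{j=0}^K\beta_jq^{\se_j},\qquad
  L_\beta(q)=\sH(q)-\tfrac12\bigl(q\log q+(1-q)\log(1-q)\bigr).
\]
The global maximizers of $L_\beta$ form a finite set $M_\beta\subset(0,1)$. Let
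$U_\beta$ consist of those $p\in M_\beta$ with $L_\beta''(p)<0$; the others are called
\emph{critical}. With $\varphi(t)=e^t/(1+e^t)$, differentiation gives
\begin{equation}\label{eq:fixed}
  p=\varphi(2\sH'(p))\quad\text{for }p\in M_\beta,
  \qquad\qquad
  2p(1-p)\sH''(p)<1\quad\text{for }p\in U_\beta.
\end{equation}
The cut distance from $x$ to the constant graphon $p$ is
\[
  \cut{x-p}=\frac1{n^2}\max_{V_1,V_2\subseteq[n]}
  \Bigl|\sum_{u\in V_1,\,v\in V_2}(x(uv)-p)\Bigr|.
\]
Given $p\in M_\beta$, fix any $\eta>0$ which is smaller than the distance from $p$ to
every other point of $M_\beta$. The \emph{metastable well} $\cM(n,p)$ is the measure
\eqref{eq:gibbs} conditioned on the ball $\cB=\{x:\cut{x-p}<\eta\}$.

\subsubsection{The Hamming--Wasserstein distance}

Let $\dH(x,y)=\sum_e|x(e)-y(e)|$. We study
\[
  \dW(\cM(n,p),\cG(n,p))=\min\E[\dH(X,Y)],
\]
where the minimum is over couplings of $X\sim\cM(n,p)$ and $Y\sim\cG(n,p)$.

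At high temperature, Reinert and Ross \cite{RR19} obtained the upper bound $O(n^{3/2})$,
building on the mixing analysis of \cite{BBS11}. Ding and Fang \cite{DF25} showed that
it is sharp for certain triangle-free models. Concentration inequalities give the bound
$O(n^{3/2}\sqrt{\log n})$ at high temperature \cite{GN24} and, through the metastable
mixing theorem of \cite{BNN24}, in all non-critical wells \cite{Win25a,MW26}.

The two-sided bound for all $p\in U_\beta$ is due to Winstein \cite{Win26}. That paper
combines the concentration results of \cite{Win25a,Win25b} and the approximate FKG
inequality of \cite{MW26} with a sharp estimate of $\E[X(e)]$ and an approximation of
the conditional edge probabilities by wedge and triangle counts. It also contains a
second proof of the lower bound, suggested by Chris Jones, which starts from the central
limit theorem for vertex degrees in \cite{Win25b}.

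\subsection{Statement of results and proof ideas}

As in \cite{Win26}, we assume throughout that the model is nondegenerate:
\begin{equation}\label{eq:nondegen}
  \text{some }G_j\text{ has two edges with a common endpoint.}
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:nondegen}. For every $p\in U_\beta$,
\[
  \dW(\cM(n,p),\cG(n,p))=\Theta(n^{3/2}).
\]
Moreover, the lower bound holds for every $p\in M_\beta$.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{Win26}. The second adds the critical wells,
which are not covered there.

To describe the proof, let $x^{+e}$ and $x^{-e}$ be $x$ with the edge $e$ present and
absent, and write $\partial_eF(x)=F(x^{+e})-F(x^{-e})$. Define the \emph{local field}
$h_e$ and the associated probability $\hp_e$ by
\[
  h_e(x)=n^2\partial_e\sH(x),\qquad \hp_e(x)=\varphi(h_e(x)).
\]
Away from the boundary of $\cB$, the conditional probability of $e$ given all other
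edges of $X$ is $\hp_e(X)$.

For the upper bound we use Marton's sequential coupling \cite{Mar86}, under which
$\E[\dH(X,Y)]$ is essentially at most $\sum_e\E|\hp_e(X)-p|$. Bounds of this form also
arise from Stein's method \cite{RR19,BN19}. With $Y$ in place of $X$, the sum would be
$O(n^{3/2})$ by independence. We show that the replacement costs at most
$\theta\,\E[\dH(X,Y)]+O(n^{3/2})$ with $\theta<1$, so the inequality closes on itself.
The reason is that $X$ and $Y$ are both subgraphs of a sample from $\cG(n,p+\eps)$, and
the influence of one edge on the local field of another is an increasing function of
the graph. The constant $\theta$ is essentially the contraction rate of \cite{BBS11},
and comparison with $\cG(n,p+\eps)$ is also used in \cite{BNN24}.

This argument needs only a crude fact about $X$: every local field is within a small
\emph{constant} of $2\sH'(p)$. For $p\in U_\beta$ this fact is due to Bresler, Nagaraj
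and Nichani \cite{BNN24}, and we include a complete proof. We borrow their cavity method
and their comparison of the energy of one vertex with $L_\beta$. We shorten the argument
by resampling both endpoints of $e$ and bounding $h_e$ directly, which removes the
separate analyses of degrees and codegrees. Conditioning on the graph outside two
vertices is also used in \cite{MZ26}, for much finer estimates at criticality.

For the lower bound, observe that $\hp_e(X)-X(e)$ is orthogonal to every function of the
other edges, up to boundary effects. By contrast, $\hp_e(Y)-Y(e)$ is positively
correlated with each edge adjacent to $e$. Summing over the edges at one vertex produces
a discrepancy which no coupling of cost $o(n^{3/2})$ can account for. Vertex degrees
were already used to separate the two models in \cite{DF25}, with a truncation, and in
Jones's argument. The orthogonality relation is familiar from Stein's method
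\cite{Cha07}. Combining them lets us avoid determining the law of a degree under
$\cM(n,p)$, or even its mean.

\subsection{Outline of the article}

Section \ref{sec:inputs} states the results we quote and some elementary counting
estimates. Section \ref{sec:cavity} proves the crude bound on the local fields, and
Section \ref{sec:was} proves Theorem \ref{thm:main}. The lower bound does not use
Section \ref{sec:cavity}.

From now on $p\in M_\beta$, $X\sim\cM(n,p)$, $Y\sim\cG(n,p)$, and $n$ is large. Unless
stated otherwise, implicit constants may depend on the model and on fixed parameters
such as $p,\eta,\eps$, but never on $n$ or on the edges considered. We write
$\|\cdot\|_2$ for the $L^2$ norm of a random variable and $\|F\|_\infty=\max_x|F(x)|$.

\section{Standard inputs and their consequences}\label{sec:inputs}

\subsection{The cut distance}

\begin{theorem}[Theorems 3.2 and 4.1 of \cite{CD13}]\label{thm:CD}
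We have $n^{-2}\log\sum_x e^{n^2\sH(x)}\to\max L_\beta$. Moreover, for each $\delta>0$,
\[
  \P\Bigl[\min_{q\in M_\beta}\cut{\tilde X-q}>\delta\Bigr]\le e^{-\Omega(n^2)}.
\]
\end{theorem}

\begin{corollary}\label{cor:well}
For each $\delta>0$ we have $\P[\cut{X-p}>\delta]\le e^{-\Omega(n^2)}$. Also,
\begin{equation}\label{eq:cond}
  \E\Bigl|\,\E[X(e)\mid X(f),\,f\ne e]-\hp_e(X)\Bigr|\le e^{-\Omega(n^2)}.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:well}]
Let $\nu$ be the mass function of $\cG(n,p)$. By the law of large numbers for
$\cG(n,p)$, we have $\cut{Y-p}\to0$ and $\sH(Y)-n^{-2}\log\nu(Y)\to L_\beta(p)$ in
probability. Hence
\[
  \sum_{x\in\cB}e^{n^2\sH(x)}
  =\E\bigl[\ind{Y\in\cB}\,e^{n^2\sH(Y)}/\nu(Y)\bigr]
  \ge e^{n^2L_\beta(p)-o(n^2)},
\]
and so $\P[\tilde X\in\cB]\ge e^{-o(n^2)}$. By the choice of $\eta$, the graphs
$x\in\cB$ with $\cut{x-p}>\delta$ are bounded away from all of $M_\beta$. Theorem
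\ref{thm:CD} now gives the first claim. If $\cut{X-p}\le\eta/2$, then both $X^{+e}$ and
$X^{-e}$ lie in $\cB$, and the difference in \eqref{eq:cond} vanishes. This gives the
second claim.
\end{proof}

We also need the usual counting lemma \cite{Lov12}, with weights on the vertices.

\begin{lemma}\label{lem:count}
Let $G$ be a simple graph, let $w_i:[n]\to[0,1]$ for $i\in V(G)$, and let
$\sigma:V(G)\to[n]$ be uniformly random. For every graph $x$,
\[
  \Bigl|\E\Bigl[\prod_iw_i(\sigma_i)\prod_{ik\in E(G)}x(\sigma_i\sigma_k)\Bigr]
  -p^{|E(G)|}\prod_i\E[w_i(\sigma_i)]\Bigr|\le|E(G)|\,\cut{x-p}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Replace the factors $x(\sigma_i\sigma_k)$ by $p$ one at a time. Given the other values
of $\sigma$, the error in one step has the form
$\E[a(\sigma_i)b(\sigma_k)(x(\sigma_i\sigma_k)-p)]$ with $a,b:[n]\to[0,1]$. By
bilinearity its absolute value is largest when $a$ and $b$ are indicators, so it is at
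most $\cut{x-p}$.
\end{proof}

\subsection{Local fields under product measures}

If $Z$ has independent edges and $\Sigma=\sum_f\|\partial_fF\|_\infty^2$, the
Efron--Stein and McDiarmid inequalities \cite[Corollary 3.2 and Theorem 6.2]{BLM13}
state that
\begin{equation}\label{eq:bd}
  \operatorname{Var}F(Z)\le\Sigma/4,\qquad
  \P\bigl[|F(Z)-\E F(Z)|>t\bigr]\le2\exp(-2t^2/\Sigma).
\end{equation}
Define the influence of $f$ on $e$, and the total influence of $e$, by
\[
  h_{ef}=\partial_fh_e=h_{fe},\qquad r_e=\sum_fh_{ef}.
\]

\begin{lemma}\label{lem:fields}
\begin{enumerate}
\item[(a)] We have $\|h_e\|_\infty\lesssim1$, and each $h_{ef}$ is nonnegative and
nondecreasing in the graph.
\item[(b)] If $F$ is $h_e$, $\hp_e$ or $r_e$, then
$\sum_f\|\partial_fF\|_\infty\lesssim1$ and
$\sum_f\|\partial_fF\|_\infty^2\lesssim n^{-1}$.
\item[(c)] If $q\in(0,1)$ is fixed and $Z\sim\cG(n,q)$, then
\[
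  \|h_e(Z)-2\sH'(q)\|_2+\|r_e(Z)-2\sH''(q)\|_2\lesssim n^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
In \eqref{eq:H}, discard the maps which collapse an edge, since they contribute zero.
Each remaining map $\sigma$ contributes to $n^2\sH$ the monomial
$\beta_jn^{2-\sv_j}\prod_fx(f)$, where $f$ runs over the distinct edges in its image.
The operator $\partial_e$ keeps the monomials containing $x(e)$ and deletes that factor.
No term with $j=0$ survives two derivatives, so $h_{ef}$ has nonnegative coefficients,
and $h_{ee}=0$. There are $O(n^{\sv_j-k})$ maps whose image contains $k$ given vertices.
This proves (a), and shows that $\|h_{ef}\|_\infty$ is $O(n^{-1})$ for the $O(n)$ edges
$f$ meeting $e$ and $O(n^{-2})$ for the others.

Thus (b) holds for $h_e$, and for $\hp_e$ because $\varphi$ is $1$-Lipschitz. The
polynomial $h_{ef}$ has bounded degree and its coefficients sum to $\|h_{ef}\|_\infty$.
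Therefore $0\le\partial_fr_e=\sum_{f'}\partial_{f'}h_{ef}\lesssim\|h_{ef}\|_\infty$, and
(b) holds for $r_e$ as well.

Among the maps of $G_j$ whose image contains the edge $e$, there are
$2\se_jn^{\sv_j-2}+O(n^{\sv_j-3})$ injective ones and $O(n^{\sv_j-3})$ others. Apart
from the factor $\beta_jn^{2-\sv_j}$, an injective map contributes $q^{\se_j-1}$ to
$\E h_e(Z)$ and $(\se_j-1)q^{\se_j-2}$ to $\E r_e(Z)$, and any other map contributes
$O(1)$. So these means are $2\sH'(q)+O(n^{-1})$ and $2\sH''(q)+O(n^{-1})$. Now (c)
follows from (b) and \eqref{eq:bd}.
\end{proof}

\section{A crude bound on the local fields}\label{sec:cavity}

\begin{proposition}\label{prop:cavity}
For every $\eps>0$,
\[
  \P\bigl[\max_e|h_e(X)-2\sH'(p)|>\eps\bigr]\le e^{-\Omega(n)}.
\]
\end{proposition}

We will compare the law of the edges adjacent to $e$ with a product measure. Let $\sd_i$
be the degree of a vertex $i$ in $G_j$, and for $s\in[0,1]$ define
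\begin{gather*}
  g(s)=\sum_{j=0}^K\beta_j\sum_{i\in V(G_j)}s^{\sd_i}p^{\se_j-\sd_i},\qquad
  \psi(s)=g(s)-g(p)-2\sH'(p)(s-p),\\
  I(s)=s\log\frac sp+(1-s)\log\frac{1-s}{1-p}.
\end{gather*}
Relative to $\cG(n,p)$, giving one vertex degree $sn$ gains about $n\psi(s)$ in energy
and costs about $nI(s)$ in entropy. We first check that the cost exceeds the gain.

\begin{lemma}\label{lem:gap}
The function $\psi$ is convex, $\psi(p)=I(p)=0$, and $\psi(s)<I(s)$ for all $s\ne p$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
The nonlinear terms of $\psi$ have positive coefficients, which gives convexity. Let
$s\ne p$. The weighted AM--GM inequality gives
\[
  s^{\sd_i}p^{\se_j-\sd_i}-p^{\se_j}\le\frac{\sd_i}{\se_j}\bigl(s^{\se_j}-p^{\se_j}\bigr).
\]
This is an equality for $j=0$, so the sign of $\beta_0$ is irrelevant. It is strict when
$0<\sd_i<\se_j$, and \eqref{eq:nondegen} provides such a vertex, namely a leaf of a
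two-edge path in $G_j$. Since $\sum_i\sd_i=2\se_j$, summing yields
$g(s)-g(p)<2\sH(s)-2\sH(p)$. Using $2\sH'(p)=\log\frac p{1-p}$, we conclude that
\[
  \psi(s)-I(s)<2\sH(s)-2\sH(p)-2\sH'(p)(s-p)-I(s)=2L_\beta(s)-2L_\beta(p)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cavity}]
By a union bound it suffices to treat one edge $e=uv$. Let
$\mathcal F=\{x:|h_e(x)-2\sH'(p)|>\eps\}$. Put $m=n-2$, and let $A$ be the set of $2m$
edges sharing exactly one vertex with $e$. Write $s_u=m^{-1}\sum_{z\notin e}x(uz)$, and
define $s_v$ likewise. We will choose $\delta\in(0,\eta/2)$ at the end. In this proof the
constants in $O(\cdot)$ do not depend on $\delta$, and $n$ is large in terms of $\delta$.

Condition on the restriction $b$ of $X$ to the edges outside $A$. By Corollary
\ref{cor:well}, at a cost of $e^{-\Omega(n^2)}$ we may suppose that some extension $x$
of $b$ has $\cut{x-p}\le\delta$. Then \emph{every} extension has
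$\cut{x-p}\le\delta+4/n\le2\delta$, and hence lies in $\cB$. Let $\nu_b$ be the law of
the extension with independent $\operatorname{Ber}(p)$ edges on $A$. The estimates below
are uniform in such $b$.

\emph{Step 1: the conditional density.} Sort the maps in \eqref{eq:H} by the number of
vertices they send into $\{u,v\}$. Those sending none contribute a function of $b$ to
$n^2\sH(x)$, and those sending at least two contribute $O(1)$. For those sending $i$ to
$u$ and no other vertex into $\{u,v\}$, apply Lemma \ref{lem:count} to $G_j-i$. Use the
weight $z\mapsto\ind{z\notin e}x(uz)$ at the neighbors of $i$ and the weight
$z\mapsto\ind{z\notin e}$ elsewhere. These maps contribute
$\beta_jm\,s_u^{\sd_i}p^{\se_j-\sd_i}+O(\delta n)$. The same applies to $v$, so
\[
  n^2\sH(x)=\mathrm{const}(b)+m\,g(s_u)+m\,g(s_v)+O(\delta n).
\]
Since $\nu_b(x)\propto\exp(2\sH'(p)\,m(s_u+s_v))$, the conditional law of $X$ has a
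density with respect to $\nu_b$ which is proportional to
$\exp(m\psi(s_u)+m\psi(s_v)+O(\delta n))$. Under $\nu_b$ both $s_u$ and $s_v$ have mean
$p$, so by Jensen's inequality the normalizing constant is at least $e^{-O(\delta n)}$.
Therefore
\begin{equation}\label{eq:density}
  \P[X=x\mid b]\le\nu_b(x)\exp\bigl(m\psi(s_u)+m\psi(s_v)+O(\delta n)\bigr).
\end{equation}

\emph{Step 2: the product measure.} Up to $O(n^{-1})$, the field $h_e$ is a sum over
injective maps sending some edge $ik$ of some $G_j$ onto $e$. The other edges of $G_j$
at $i$ or $k$ go to distinct edges of $A$, so averaging over $\nu_b$ replaces each of
them by $p$. Lemma \ref{lem:count}, applied to $G_j-\{i,k\}$ with the weights
$\ind{z\notin e}$, replaces the remaining edges by $p$ with error $O(\delta)$. So the
mean of $h_e$ under $\nu_b$ is $2\sH'(p)+O(\delta)$. For small $\delta$ this error is
below $\eps/2$. Then \eqref{eq:bd} and Lemma \ref{lem:fields}(b) give
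$\nu_b(\mathcal F)\le e^{-\kappa m}$, where $\kappa>0$ depends on $\eps$ but not on
$\delta$.

\emph{Step 3: summing over the two degrees.} By the Chernoff bound,
$\nu_b(s_u=s,\,s_v=t)\le e^{-m(I(s)+I(t))}$. Combining this with Step 2 and
\eqref{eq:density}, we obtain
\[
  \P[X\in\mathcal F\mid b]\le e^{O(\delta n)}
  \sum_{s,t\in\{0,\frac1m,\dots,1\}}
  \exp\Bigl(m\bigl[\psi(s)+\psi(t)-\max\{\kappa,\,I(s)+I(t)\}\bigr]\Bigr).
\]
The expression in square brackets is continuous on $[0,1]^2$. It equals $-\kappa$ at
$(p,p)$ and is negative elsewhere by Lemma \ref{lem:gap}. So it is at most $-\gamma$,
for some $\gamma>0$ independent of $\delta$. The right-hand side is then at most
$n^2e^{O(\delta n)-\gamma m}$, and choosing $\delta$ small completes the proof.
\end{proof}

\section{Wasserstein distance}\label{sec:was}

\subsection{The sequential coupling}

\begin{lemma}\label{lem:coupling}
For each $\eps\in(0,1-p)$ there is a coupling of $X$, $Y$ and $Z\sim\cG(n,p+\eps)$ such
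that $Y\subseteq Z$ always, $X\subseteq Z$ with probability $1-e^{-\Omega(n)}$, and
\begin{equation}\label{eq:marton}
  \E[\dH(X,Y)]\le\sum_e\E|\hp_e(X)-p|+e^{-\Omega(n^2)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
Order the edges, and let $\pi_e$ be the conditional probability of $e$ under $\cM(n,p)$
given the earlier edges. Take independent uniform variables $\xi_e\in[0,1]$ and set, in
order,
\[
  X(e)=\ind{\xi_e\le\pi_e},\qquad Y(e)=\ind{\xi_e\le p},\qquad
  Z(e)=\ind{\xi_e\le p+\eps}.
\]
The three graphs have the required laws, and $Y\subseteq Z$. By the tower property,
$\pi_e$ is a conditional expectation of $\E[X(e)\mid X(f),\,f\ne e]$. So Jensen's
inequality and \eqref{eq:cond} give
\begin{align*}
  \P[X(e)\ne Y(e)]&=\E|\pi_e-p|\le\E|\hp_e(X)-p|+e^{-\Omega(n^2)},\\
  \P[X(e)>Z(e)]&=\E(\pi_e-p-\eps)_+\le\E(\hp_e(X)-p-\eps)_++e^{-\Omega(n^2)}.
\end{align*}
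Since $|\hp_e-p|\le|h_e-2\sH'(p)|$, the second line is $e^{-\Omega(n)}$ by Proposition
\ref{prop:cavity}. Now sum both lines over $e$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $p\in U_\beta$, and set
\[
  a=\max_{|t-2\sH'(p)|\le\eps}\varphi'(t),\qquad \theta=2a\,\sH''(p+\eps)\ge0.
\]
Since $\varphi'=\varphi(1-\varphi)$, we have $\theta\to2p(1-p)\sH''(p)$ as $\eps\to0$.
By \eqref{eq:fixed} we can fix $\eps\in(0,1-p)$ with $\theta<1$. Take the coupling of
Lemma \ref{lem:coupling}. By that lemma and Proposition \ref{prop:cavity}, the event
\[
  \mathcal A=\{X\subseteq Z\}\cap\bigl\{\max_e|h_e(X)-2\sH'(p)|\le\eps\bigr\}
\]
has probability $1-e^{-\Omega(n)}$.

On $\mathcal A$, pass from $X$ to $Y$ by flipping the edges where they differ, one at a
time. Every intermediate graph is a subgraph of $Z$, so by Lemma \ref{lem:fields}(a),
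flipping $f$ changes $h_e$ by at most $h_{ef}(Z)$. Summing over $e$,
\[
  \sum_e|h_e(X)-h_e(Y)|\le\sum_{f:\,X(f)\ne Y(f)}r_f(Z)
  \le2\sH''(p+\eps)\,\dH(X,Y)+\sum_f|r_f(Z)-2\sH''(p+\eps)|.
\]
On $\mathcal A$ we also have $|\hp_e(X)-p|\le a|h_e(X)-2\sH'(p)|$, and hence
\[
  \sum_e|\hp_e(X)-p|\le\theta\,\dH(X,Y)
  +a\sum_f|r_f(Z)-2\sH''(p+\eps)|+a\sum_e|h_e(Y)-2\sH'(p)|.
\]
The last two sums have expectation $O(n^{3/2})$ by Lemma \ref{lem:fields}(c). Off
$\mathcal A$, the left-hand side is at most $n^2$. Taking expectations and using
\eqref{eq:marton}, we find that
\[
  \E[\dH(X,Y)]\le\theta\,\E[\dH(X,Y)]+O(n^{3/2}).
\]
Since $\theta<1$, this proves the upper bound.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $p\in M_\beta$. Take an optimal coupling $(X,Y)$, and relabel the vertices of both
graphs by the same independent uniform permutation. This preserves both laws and the
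distance, so we may assume that
\[
  \P[X(f)\ne Y(f)]=\rho:=\dW(\cM(n,p),\cG(n,p))\Big/\binom n2
  \qquad\text{for every }f.
\]
We must show that $\sqrt n\,\rho\gtrsim1$. Fix a vertex, and let $A$ and $A'$ be disjoint
sets of $\lfloor(n-1)/2\rfloor$ edges each, all incident to that vertex. Define
\[
  S(x)=\frac1{\sqrt n}\sum_{e\in A}\bigl(\hp_e(x)-x(e)\bigr),\qquad
  D(x)=\frac1{\sqrt n}\sum_{f\in A'}\bigl(x(f)-p\bigr),
\]
and let $T=\max\{-R,\min\{D,R\}\}$, for a constant $R$ chosen below. We compare the
means of $ST$ in the two models.

\emph{Step 1: the ERGM.} Since $T$ is bounded and does not depend on any edge of $A$,
\eqref{eq:cond} gives
\begin{equation}\label{eq:underX}
  \E[S(X)T(X)]=o(1).
\end{equation}

\emph{Step 2: the Erd\H{o}s--R\'enyi model.} Let $e\in A$ and $f\in A'$. By
\eqref{eq:nondegen}, some $G_j$ has $\gtrsim n^{\sv_j-3}$ injective maps whose image
contains the edges $e$ and $f$. Each contributes $\beta_jn^{2-\sv_j}p^{\se_j-2}$ to
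$\E h_{ef}(Y)$, and no contribution is negative, so $\E h_{ef}(Y)\gtrsim n^{-1}$. Also
$\partial_f\hp_e\gtrsim h_{ef}$, because $h_e$ is bounded and $\varphi'>0$. By
independence, $\E[S(Y)(Y(f)-p)]=p(1-p)\E[\partial_fS(Y)]$. It follows that
\[
  \E[S(Y)D(Y)]=\frac{p(1-p)}n\sum_{e\in A}\sum_{f\in A'}\E[\partial_f\hp_e(Y)]\ge2c
\]
for some constant $c>0$. Next, Lemma \ref{lem:fields}(c) gives
$\|\hp_e(Y)-p\|_2\lesssim n^{-1/2}$, so
\[
  \|S(Y)\|_2\le\frac1{\sqrt n}\sum_{e\in A}\|\hp_e(Y)-p\|_2
  +\frac1{\sqrt n}\Bigl\|\sum_{e\in A}(Y(e)-p)\Bigr\|_2\lesssim1.
\]
Finally, $|D-T|\le D^2/R$ and $\E[D(Y)^4]\lesssim1$. By Cauchy--Schwarz, replacing $D$
by $T$ changes $\E[S(Y)D(Y)]$ by $O(1/R)$. We may therefore fix $R$, independently of
$n$, so that
\begin{equation}\label{eq:underY}
  \E[S(Y)T(Y)]\ge c.
\end{equation}

\emph{Step 3: comparison.} Every function $F$ satisfies
$\E|F(X)-F(Y)|\le\rho\sum_f\|\partial_fF\|_\infty$. By Lemma \ref{lem:fields}(b), this
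gives $\E|S(X)-S(Y)|\lesssim\sqrt n\,\rho$. It also gives
\[
  \|T(X)-T(Y)\|_2^2\le2R\,\E|D(X)-D(Y)|\lesssim\sqrt n\,\rho.
\]
Subtracting \eqref{eq:underX} from \eqref{eq:underY} and using Cauchy--Schwarz once more,
\[
  c-o(1)\le\E\bigl[S(Y)\,(T(Y)-T(X))\bigr]+\E\bigl[(S(Y)-S(X))\,T(X)\bigr]
  \lesssim(\sqrt n\,\rho)^{1/2}+\sqrt n\,\rho.
\]
Hence $\sqrt n\,\rho\gtrsim1$, as required.
\end{proof}

\begin{remark}
The first proof of the lower bound in \cite[Sections 5.1 and 5.2]{Win26} treats
\eqref{eq:marton} as an equality for an optimal coupling. For general measures only the
inequality holds. For example, the uniform measures on $\{00,11\}$ and on $\{0,1\}^2$
are at Wasserstein distance $1/2$, while the corresponding sum equals $1$. This is why we
use a test function. The second proof in \cite{Win26}, through vertex degrees, does not
rely on that equality.
\end{remark}

\end{document}
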